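\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{nots}[tm]{Notations}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\hatC}{\widehat C}
\newcommand{\hh}[1]{\widehat{\widehat{#1}}}
\newcommand{\inj}{\mathbin{\check\otimes}}
\newcommand{\cst}{$C^*$}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi

\begin{document}
\title{A short proof of the duality for Moore groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuznetsova's duality theorem: for every Moore group $G$, the Hopf algebra $C(G)$ is reflexive under the operation of taking the \cst-envelope of the conjugate space. The only structural property of Moore groups that we use is that they have small invariant neighbourhoods. No other duality theorem for groups is assumed.
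\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an extension of Pontryagin duality to Moore groups, the locally compact groups that have no infinite-dimensional irreducible unitary representations. It was proposed by Kuznetsova \cite{kuz}, on the model of Akbarov's duality for complex Lie groups \cite{akb-stein}. Unlike the duality of Kac algebras \cite{enock}, it acts on Hopf algebras in the ordinary categorical sense, and its definition involves no Haar weight.

The dual of a topological Hopf *-algebra $A$ is $\widehat A=(A^\star)^\Diamond$. Here $\star$ denotes the conjugate space, and $\Diamond$ the completion with respect to all continuous \cst-seminorms. The main theorem of \cite{kuz} says that for a Moore group $G$ two such steps lead from $C(G)$ back to $C(G)$:
\begin{equation}\label{square}
\vcenter{\xymatrix @R=2pc @C=5pc{
C(G)\ar@{|->}[r]^{\star} & M_c(G)\ar[d]^{\Diamond}\\
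\K(G)\ar[u]^{\Diamond} & \hatC(G)\ar@{|->}[l]_{\star}}}
\end{equation}
More precisely, $\hatC(G)$ is a Hopf *-algebra for the stereotype tensor product $\odot$, its dual is $C(G)$ with the usual Hopf structure, and both belong to a category on which $A\mapsto\widehat A$ is a duality functor. We prove these assertions as Theorems \ref{hopf}, \ref{main} and \ref{category}.

The argument in \cite{kuz} takes the group apart. It presents $G$ as an extension of $\mathbb R^n\times K$, with $K$ compact, by a discrete group. It applies the duality theorems of Pontryagin, Tannaka and Eymard to the three pieces and joins them by induced representations. The Hopf structure comes from approximation by Lie groups, the structure theory of Lie Moore groups, and \cst-tensor products. Akbarov found errors in this argument and gave a corrected proof for all Moore groups, with a modified envelope \cite{akb-moore}. His proof builds on \cite{akb-env,akb-ker} and keeps the structure theory, the induced representations and the Lie approximation.

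We work with the original envelope and treat $G$ as a whole. There are three steps.

First, $\hatC(G)$ is a product of Fr\'echet spaces (section \ref{sec-product}). As in \cite{kuz}, we split it by the characters of a compact normal subgroup. These are claimed in \cite{kuz} to be central in $M_c(G)$, which is false for $\mathbb T\rtimes\mathbb Z$ with $\mathbb Z$ acting by inversion. We split into left ideals, so centrality is not needed.

Second, each \cst-quotient of $\hatC(G)$ has irreducible representations of bounded dimension (section \ref{sec-hopf}). This follows from Baire's theorem and Frobenius reciprocity. The Hopf structure then reduces to four norm estimates.

Third, a continuous involutive character of $\K(G)$ defines a multiplicative operator that does not increase $L^2$-norms. Applying it to powers of a function shows that it does not increase uniform norms either, so the character is a point of $G$ (sections \ref{sec-coeff} and \ref{sec-duality}). The idea of letting such an object act on $L^2(G)$ goes back to the classical duality theory, in particular to Tatsuuma \cite{tatsuuma}.

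Beyond textbook material on \cst-algebras and compact groups, we use the general facts on stereotype spaces listed below as (S1)--(S5), and the fact that Moore groups are SIN-groups. Both earlier proofs use these too.

\section{\cst-envelopes and norm continuous representations}

All algebras are unital. A \emph{\cst-seminorm} on a *-algebra is a seminorm $p$ with $p(x^*x)=p(x)^2$. It is automatically submultiplicative and *-invariant \cite{seb}.

\begin{definition}
Let $A$ be a *-algebra with a locally convex topology, and let $\PP(A)$ be the directed set of its continuous \cst-seminorms. The \emph{\cst-envelope} $A^\Diamond$ is the Hausdorff completion of $A$ with respect to $\PP(A)$. Equivalently, $A^\Diamond=\varprojlim A_p$, where the \cst-algebra $A_p$ is the completion of $A/\ker p$.
\end{definition}

Each $p\in\PP(A)$ extends to $A^\Diamond$, and each continuous *-homomorphism $A\to B$ extends to $A^\Diamond\to B^\Diamond$.

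The \emph{conjugate space} $X^\star$ of a locally convex space $X$ is its continuous dual, with uniform convergence on totally bounded sets. One calls $X$ \emph{stereotype} if the canonical map $X\to X^{\star\star}$ is a topological isomorphism. For a locally compact group $G$ we give $C(G)$ the compact-open topology, so that $C(G)^\star$ is the convolution algebra $M_c(G)$ of compactly supported measures. We need two facts from \cite[4.4, 4.20, 8.2, 10.11]{akb}.
\begin{itemize}
\item[(S1)] Every product of Fr\'echet spaces is stereotype.
\item[(S2)] The map $G\to M_c(G)$, $t\mapsto\delta_t$, is continuous, and the linear span $\C[G]$ of its range is dense.
\end{itemize}

\begin{nots}
We put $\PP(G)=\PP(M_c(G))$, $C^*_p(G)=M_c(G)_p$ and $\hatC(G)=M_c(G)^\Diamond$. Representations of groups are unitary and strongly continuous. For a representation $\pi$ we put $p_\pi(\mu)=\|\pi(\mu)\|$, and $\bar\pi$ denotes the conjugate representation. A measure and its image in $\hatC(G)$ are denoted by the same symbol.
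\end{nots}

\begin{lm}\label{seminorms}
If a family of representations satisfies $\sup_\pi\|\pi(t)-1\|\to0$ as $t\to e$, then $\sup_\pi p_\pi\in\PP(G)$. Conversely, every nonzero $p\in\PP(G)$ equals $p_\pi$ for a norm continuous representation $\pi$.
\end{lm}

\begin{proof}
Consider the functions $\langle\pi(\cdot)\xi,\eta\rangle$, with $\pi$ in the family and $\xi,\eta$ unit vectors. They are uniformly bounded and equicontinuous, so they form a totally bounded subset of $C(G)$ by Ascoli's theorem. The \cst-seminorm $\sup_\pi p_\pi(\mu)$ is the supremum of $|\mu(f)|$ over this set, hence it is continuous.

Conversely, represent $C^*_p(G)$ faithfully and unitally on a Hilbert space, and let $\pi(t)$ be the image of $\delta_t$. By (S2), $\pi$ is norm continuous, and the equality $p=p_\pi$ extends from $\C[G]$ to $M_c(G)$.
\end{proof}

Thus every norm continuous representation $\pi$ extends to $\hatC(G)$, and $C^*_{p_\pi}(G)$ is the \cst-algebra generated by $\pi(G)$.

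\section{Square integrable coefficients on SIN-groups}\label{sec-coeff}

Put $\K(G)=\hatC(G)^\star$. By (S2), a functional $f\in\K(G)$ is determined by the function $f(t)=f(\delta_t)$, and we identify the two. Each $f$ factors through some $C_p^*(G)$, where it is a linear combination of states. By the GNS construction, $\K(G)$ therefore consists exactly of the coefficients of norm continuous representations. These functions are bounded and uniformly continuous. Taking tensor products and conjugates of representations shows that $\K(G)$ is a *-subalgebra of $C(G)$.

A locally compact group is a \emph{SIN-group} if its identity has a base of neighbourhoods invariant under conjugation. These can be taken compact and symmetric, and the group is unimodular. Every Moore group is a SIN-group; see \cite{moore} and \cite[p.~1452]{palmer}.

In this section $G$ is a SIN-group, and $R$ is its right regular representation on $L^2(G)$, $(R(s)\xi)(t)=\xi(ts)$. The next proof uses the usual central approximate identity of such a group \cite{mosak}.

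\begin{lm}\label{ideal}
The space $J=\K(G)\cap L^2(G)$ is a translation invariant ideal of $\K(G)$ and a uniformly dense subspace of $C_0(G)$.
\end{lm}

\begin{proof}
Invariance is clear, and $J$ is an ideal because the functions in $\K(G)$ are bounded. A uniformly continuous square integrable function vanishes at infinity, so $J\subset C_0(G)$.

Let $U$ be a compact symmetric invariant neighbourhood of $e$, and let $h_U$ be its indicator divided by its measure. Then $R(h_U)$ is a self-adjoint contraction commuting with $R(G)$. Its spectral projection $P_U$ for $[\frac12,1]$ also commutes with $R(G)$, and
\[
\|(R(t)-1)P_U\|\le2\|\delta_t*h_U-h_U\|_1,\qquad
\|\xi-P_U\xi\|_2\le2\|\xi-R(h_U)\xi\|_2 .
\]
So $R$ is norm continuous on the range of $P_U$, and $P_U\to1$ strongly as $U$ shrinks. For $\xi,\eta\in C_c(G)$, the function
\[
f_U(t)=\langle R(t)P_U\xi,\eta\rangle=\int_G(P_U\xi)(st)\,\overline{\eta(s)}\,ds
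\]
thus lies in $\K(G)$. It lies in $J$, since $\|f_U\|_2\le\|\xi\|_2\|\eta\|_1$. As $U$ shrinks, $f_U$ tends uniformly to $\langle R(\cdot)\xi,\eta\rangle$. This in turn tends uniformly to $\xi$ when $\eta$ runs through an approximate identity. Hence the closure of $J$ contains $C_c(G)$.
\end{proof}

For $u\in\hatC(G)$ and $f\in\K(G)$, define $uf\in\K(G)$ by $(uf)(a)=f(au)$, $a\in\hatC(G)$. In particular, $(\delta_sf)(t)=f(ts)$.

\begin{lm}\label{contraction}
If $u\in\hatC(G)$ is unitary and $f\in J$, then $\|uf\|_2\le\|f\|_2$.
\end{lm}

\begin{proof}
Let $f$ be continuous for $p=p_\pi\in\PP(G)$. The norm closure of $(\pi\oplus R)(\C[G])$ is a \cst-algebra with quotient $C^*_p(G)$, and the quotient map sends the open unit ball onto the open unit ball. Since $p(u)=1$, there are $\mu_n\in\C[G]$ with $\|R(\mu_n)\|\le1$ and $p(\mu_n-u)\to0$. The functions $R(\mu_n)f=\mu_nf$ converge pointwise to $uf$, and Fatou's lemma applies.
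\end{proof}

\section{The dual algebra as a product of Fr\'echet spaces}\label{sec-product}

For a neighbourhood $W$ of $e$, let $q_W$ be the supremum of $p_\pi$ over all representations with $\|\pi(t)-1\|\le1$ for $t\in W$. The following argument is familiar from the equicontinuity of sets of characters of an Abelian group.

\begin{lm}\label{qW}
The seminorm $q_W$ belongs to $\PP(G)$.
\end{lm}

\begin{proof}
If $|\lambda|=1$ and $|\lambda-1|\le1$, then $|\lambda+1|\ge\sqrt3$. So a unitary $v$ with $\|v-1\|\le1$ satisfies $\|v^2-1\|\ge\sqrt3\,\|v-1\|$. Every $\pi$ in the definition of $q_W$ therefore has $\|\pi(t)-1\|\le3^{-m/2}$ whenever $t,t^2,t^4,\dots,t^{2^m}\in W$. Such $t$ form a neighbourhood of $e$, and Lemma \ref{seminorms} applies.
\end{proof}

The seminorms $q_W$ are cofinal in $\PP(G)$, so $\hatC(G)$ is a Fr\'echet space when $G$ is metrizable. In general we use a compact subgroup, constructed as in the Kakutani--Kodaira theorem.

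\begin{tm}\label{product}
If $G$ is a SIN-group, then $\hatC(G)$ is a product of Fr\'echet spaces. In particular, it is stereotype.
\end{tm}

\begin{proof}
Write $A=\hatC(G)$. Choose compact symmetric invariant neighbourhoods $U_n$ of $e$ with $U_{n+1}^2\subset U_n$. Then $K=\bigcap U_n$ is a compact normal subgroup. For $\sigma\in\widehat K$, let $e_\sigma\in M_c(G)$ be the measure $(\dim\sigma)\,\overline{\operatorname{tr}\sigma(k)}\,dk$ on $K$. These are mutually orthogonal idempotents, and $\pi(e_\sigma)$ is the projection onto the $\sigma$-isotypic subspace of $\pi|_K$.

Let $\pi$ be norm continuous. Take a probability density on $K$ supported where $\|\pi(k)-1\|\le\frac12$, and approximate it in $L^1(K)$ by a trigonometric polynomial $h$ so closely that $\|\pi(h)-1\|<1$. We have $h=\sum_{\sigma\in F}e_\sigma*h$ for a finite set $F$. As $\pi(h)$ is invertible, $\sum_{\sigma\in F}\pi(e_\sigma)=1$, and $\pi(e_\sigma)=0$ for $\sigma\notin F$. Thus each $p\in\PP(G)$ vanishes on all but finitely many of the closed subspaces $Ae_\sigma$, and $\sum e_\sigma=1$ in $A$. Consequently
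\[
A\to\prod_{\sigma\in\widehat K}Ae_\sigma,\qquad a\mapsto(ae_\sigma)_\sigma,
\]
is a topological isomorphism, whose inverse is summation.

It remains to show that $Ae_\sigma$ is metrizable. Choose a compact invariant neighbourhood $V$ of $e$ with $\|\sigma(k)-1\|\le\frac12$ on $V\cap K$. Given a norm continuous $\pi$, take the sum of the isotypic subspaces of all the conjugates $\sigma(t^{-1}\cdot t)$, $t\in G$. The group $G$ permutes these subspaces, so their sum carries a subrepresentation $\pi'$. It contains the range of $\pi(e_\sigma)$, whence $p_\pi=p_{\pi'}$ on $Ae_\sigma$.

Since $V\cap K$ is invariant, $\|\pi'(k)-1\|\le\frac12$ on $V\cap K$. The open set $\{t:\|\pi'(t)-1\|<1\}$ thus contains the intersection of the decreasing compact sets $V\cap U_n$, so it contains one of them. For this $n$ we get $p_\pi\le q_{V\cap U_n}$ on $Ae_\sigma$. Hence the countably many seminorms $q_{V\cap U_n}$ define the topology of $Ae_\sigma$.
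\end{proof}

\section{Hopf algebras and Moore groups}\label{sec-hopf}

Stereotype spaces form a symmetric monoidal category under each of two tensor products, $\odot$ and $\circledast$. A \emph{Hopf *-algebra} for either of them is a Hopf algebra in that category, with a continuous involution for which the comultiplication $\Delta$ and the counit $\e$ are *-homomorphisms. We write $\m$ for the multiplication and $S$ for the antipode. The usual completed injective tensor product is denoted by $\inj$, and AP stands for the approximation property. The remaining general facts we need are these.
\begin{itemize}
\item[(S3)] $(X\odot Y)^\star=X^\star\circledast Y^\star$, with the usual pairing of elementary tensors. Elementary tensors span a dense subspace of $X\circledast Y$, and there is a natural continuous map $X\circledast Y\to X\odot Y$ that preserves them \cite[\S7]{akb}.
\item[(S4)] $X\odot Y=X\inj Y$ for Fr\'echet spaces, if one of them has AP \cite[7.21]{akb}. The product $\odot$ commutes with direct products \cite[Part 1, (2.4.39)]{akb-env}.
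\item[(S5)] If $A$ is a $\odot$-Hopf *-algebra, then $A^\star$ is a $\circledast$-Hopf *-algebra, with the transposed structural maps and the involution $\mu^*(a)=\overline{\mu((Sa)^*)}$. With its usual operations, $C(G)$ is a $\odot$-Hopf *-algebra, and $C(G)\odot C(G)=C(G\times G)$ \cite[8.4, 10.23, 10.24]{akb}.
\end{itemize}
The product $\inj$ also commutes with direct products, and AP passes to direct factors. So if $X$ and $Y$ are products of Fr\'echet spaces and one of them has AP, then $X\odot Y=X\inj Y$, and this is again a product of Fr\'echet spaces.

\begin{definition}
Let $A$ be a $\odot$-Hopf *-algebra. Put $\widehat A=(A^\star)^\Diamond$, and let $i_A:A^\star\to\widehat A$ be the canonical map. If $\widehat A$ is stereotype, then by (S3) $i_A\otimes i_A$ defines a continuous map $j_A:A^\star\circledast A^\star\to\widehat A\odot\widehat A$. The \emph{dual algebra} $\widehat A$ is \emph{well defined} if it is stereotype, $j_A$ has dense range, and the structural maps of $A^\star$ extend by continuity, along $i_A$ and $j_A$, to a $\odot$-Hopf *-algebra structure on $\widehat A$.
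\end{definition}

For instance, we require $\m j_A=i_A\m$ and $\Delta i_A=j_A\Delta$. The extensions are unique by density.

\begin{lm}\label{degree}
Let $G$ be a Moore group and $p\in\PP(G)$. The dimensions of the irreducible representations of $C_p^*(G)$ are bounded by a number $d_p<\infty$.
\end{lm}

\begin{proof}
The spectrum of any \cst-algebra is a Baire space, in which the representations of dimension at most $n$ form a closed set \cite[3.4.13, 3.6.3]{dixmier}. For the group \cst-algebra $C^*(G)$ these sets cover the spectrum, so one of them contains a nonempty open set. Such an open set is the spectrum of a nonzero ideal. Taking a nonzero element $a$ of this ideal, we obtain
\begin{equation}\label{baire}
\sigma\text{ irreducible},\quad \sigma(a)\ne0\quad\Longrightarrow\quad\dim\sigma\le n .
\end{equation}
Fix an irreducible $\sigma_0$ with $\sigma_0(a)\ne0$.

Let $p=p_\pi$. For a finite-dimensional representation $\tau$ of $G$, the operator $a_\tau=(\pi\otimes\tau)(a)$ is a matrix with entries in $C_p^*(G)$. Applying a representation $\rho$ of $C_p^*(G)$ to these entries gives $(\rho\otimes\tau)(a)$, where $\rho$ is also regarded as a representation of $G$. Both statements hold for elements of $C_c(G)$, where the integrals converge in norm, and extend to $C^*(G)$ by density.

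If $\rho$ is irreducible, it is finite-dimensional, so $\rho\otimes\bar\rho$ contains the trivial representation. For $\tau=\bar\rho\otimes\sigma_0$, the representation $\rho\otimes\tau$ then contains $\sigma_0$, and $(\rho\otimes\tau)(a)\ne0$. Thus no irreducible representation of $C_p^*(G)$ annihilates the ideal generated by the entries of all the $a_\tau$. This ideal is dense, so it contains $1$. Hence $1$ lies in the ideal generated by the entries of finitely many $a_{\tau_1},\dots,a_{\tau_r}$.

Now every irreducible $\rho$ has $(\rho\otimes\tau_k)(a)\ne0$ for some $k\le r$. By \eqref{baire}, $\rho\otimes\tau_k$ has an irreducible summand $\sigma$ with $\dim\sigma\le n$. Then
\[
\operatorname{Hom}_G(\rho,\sigma\otimes\bar\tau_k)\simeq\operatorname{Hom}_G(\rho\otimes\tau_k,\sigma)\ne0,
\]
so $\dim\rho\le n\max_k\dim\tau_k$.
\end{proof}

In the next proof, the estimate for $\m$ is the easy direction of Aristov's characterization of strict \cst-algebras \cite{aristov}.

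\begin{tm}\label{hopf}
For a Moore group $G$, the dual algebra $\hatC(G)$ of $C(G)$ is well defined. In particular, it is a $\odot$-Hopf *-algebra.
\end{tm}

\begin{proof}
Write $A=\hatC(G)$. A \cst-algebra whose irreducible representations have bounded dimension is nuclear, and so has AP \cite[2.7.7]{brown}. By Lemma \ref{degree} this applies to each $C_p^*(G)$. It follows that $A$ has AP. Indeed, if $\sum f_k(\cdot)b_k$ approximates the identity of $C_p^*(G)$ on a totally bounded set, a small perturbation moves the $b_k$ into the dense image of $A$, and the operator then lifts to $A$.

By Theorem \ref{product} and (S4), $A$ is stereotype and its $\odot$-powers are its $\inj$-powers. So the tensor powers of $\C[G]$ have dense image in them. Also, $A\odot A$ is the completion of $A\otimes A$ for the seminorms
\[
\|z\|_p=\sup\{|(f\otimes g)(z)|:\ f,g\in A^\star,\ |f|\le p,\ |g|\le p\},\qquad p\in\PP(G).
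\]

Let $z=\sum a_k\otimes b_k$ and $\m z=\sum a_kb_k$. Let $\rho$ be an irreducible representation of $C_p^*(G)$, with orthonormal basis $(v_l)$. For unit vectors $\xi,\eta$,
\[
\langle\rho(\m z)\xi,\eta\rangle=\sum_{l=1}^{\dim\rho}\sum_k\langle\rho(a_k)v_l,\eta\rangle\langle\rho(b_k)\xi,v_l\rangle .
\]
Each inner sum has modulus at most $\|z\|_p$. Hence $p(\m z)\le d_p\|z\|_p$, and $\m$ extends to $A\odot A$.

On $\C[G]$ we have $\Delta\delta_t=\delta_t\otimes\delta_t$, $S\delta_t=\delta_{t^{-1}}$ and $\e\delta_t=1$. For $p=p_\pi$ and $\mu\in\C[G]$,
\[
\|\Delta\mu\|_p\le p_{\pi\otimes\pi}(\mu),\qquad p(S\mu)=p_{\bar\pi}(\mu),\qquad|\e\mu|=p_{\mathbf 1}(\mu),
\]
where $\mathbf 1$ is the trivial representation. The first inequality holds because the injective norm can be computed on the norming set of functionals $\langle\pi(\cdot)\xi,\eta\rangle$, with $\xi,\eta$ unit vectors. The representations on the right are norm continuous. So $\Delta$, $S$ and $\e$ extend to $A$, which is the Hausdorff completion of $\C[G]$.

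By (S2) and (S3), these maps extend those of $M_c(G)$. Each axiom of a Hopf *-algebra is an equality of continuous maps on a $\odot$-power of $A$. It holds on the corresponding tensor power of the Hopf *-algebra $\C[G]$, hence everywhere.
\end{proof}

\begin{definition}
A $\odot$-Hopf *-algebra $A$ is \emph{reflexive} if $\widehat A$ and $\hh A$ are well defined and the transpose $i_A^\star:(\widehat A)^\star\to A$ extends to an isomorphism of $\odot$-Hopf *-algebras $\kappa_A:\hh A\to A$, so that
\begin{equation}\label{kappa}
\kappa_A\,i_{\widehat A}=i_A^\star .
\end{equation}
The reflexive algebras, with all morphisms of $\odot$-Hopf *-algebras between them, form the category $\mathfrak{Moore}$.
\end{definition}

The next statement is formal. The action on morphisms is that of \cite{kuz}.

\begin{prop}\label{functor}
The map $A\mapsto\widehat A$ is a contravariant functor from $\mathfrak{Moore}$ to itself, and $\kappa$ is a natural isomorphism from its square to the identity.
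\end{prop}

\begin{proof}
Let $\phi:A\to B$ be a morphism of algebras with well defined duals. The *-homomorphism $\phi^\star$ extends to $\widehat\phi:\widehat B\to\widehat A$, and
\[
\widehat\phi\,i_B=i_A\phi^\star,\qquad(\widehat\phi\odot\widehat\phi)\,j_B=j_A(\phi^\star\circledast\phi^\star).
\]
Since $i_B$ and $j_B$ have dense ranges, $\widehat\phi$ respects all structural maps, and $\phi\mapsto\widehat\phi$ preserves identities and reverses composition. For reflexive $A$ and $B$, transposing the first equality gives $i_B^\star(\widehat\phi)^\star=\phi\,i_A^\star$. By \eqref{kappa} and density, $\kappa_B\hh\phi=\phi\,\kappa_A$.

Finally, let $A$ be reflexive and put $D=\hh A$. As $D\simeq A$, its dual is well defined, and $\widehat{\kappa_A}:\widehat A\to\widehat D$ is an isomorphism. Transposing \eqref{kappa} gives $i_{\widehat A}^\star=i_A(\kappa_A^\star)^{-1}=(\widehat{\kappa_A})^{-1}i_D$. So $\widehat A$ is reflexive, with $\kappa_{\widehat A}=(\widehat{\kappa_A})^{-1}$.
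\end{proof}

\section{Duality theorems}\label{sec-duality}

Let $G$ be a Moore group. By Theorem \ref{hopf} and (S5), $\K(G)$ is a $\circledast$-Hopf *-algebra. Its product and involution are the pointwise ones, because $\Delta\delta_t=\delta_t\otimes\delta_t$ and $(S\delta_t)^*=\delta_t$.

\begin{tm}\label{spectrum}
Every nonzero continuous involutive character $\chi$ of $\K(G)$ is evaluation at a unique point of $G$. The weak topology that $\K(G)$ induces on $G$ is the original topology.
\end{tm}

\begin{proof}
Since $\hatC(G)$ is stereotype, $\chi(f)=f(u)$ for some $u\in\hatC(G)$. We first show that $u$ is unitary, by the computation used for Tannaka's theorem \cite[\S30]{HR}. An irreducible representation $\rho$ of $G$ is finite-dimensional, so its matrix entries $\rho_{kl}$ lie in $\K(G)$. Applying $\chi$ to the identities $\sum_l\rho_{kl}\overline{\rho_{ml}}=\delta_{km}$ shows that $\rho(u)=(\chi(\rho_{kl}))$ is a unitary matrix. The irreducible representations of the algebras $C_p^*(G)$ separate the points of $\hatC(G)$, so $u^*u=uu^*=1$.

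For $f\in\K(G)$, the translate $f_t(s)=f(ts)$ is the functional $a\mapsto f(\delta_ta)$. Therefore
\begin{equation}\label{action}
(uf)(t)=f(\delta_tu)=\chi(f_t),
\end{equation}
and $f\mapsto uf$ is multiplicative. If $f\in J$ and $\|f\|_\infty\le1$, Lemma \ref{contraction} gives, for every $n\ge1$,
\[
\int_G|uf|^{2n}=\|u(f^n)\|_2^2\le\|f^n\|_2^2\le\|f\|_2^2 .
\]
As $uf$ is continuous, this forces $|uf|\le1$ everywhere. In particular $|\chi(f)|=|(uf)(e)|\le1$. So $\chi|_J$ extends to a character of $C_0(G)$, by Lemma \ref{ideal}.

This character is nonzero. Indeed, if $0\ne f\in J$, then $uf\ne0$ because $u$ is invertible, and \eqref{action} gives a translate $f_t\in J$ with $\chi(f_t)\ne0$. Hence $\chi|_J$ is evaluation at a point $t_0\in G$. Choose $g\in J$ with $g(t_0)=1$. For every $f\in\K(G)$ we have $fg\in J$, so
\[
\chi(f)=\chi(f)\chi(g)=\chi(fg)=f(t_0).
\]

The remaining assertions follow from the uniform density of $J$ in $C_0(G)$, since $C_0(G)$ separates the points of $G$ and determines its topology.
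\end{proof}

We can now close the diagram \eqref{square}.

\begin{tm}\label{main}
For every Moore group $G$, the inclusion $\K(G)\subset C(G)$ extends to an isomorphism $\widehat{\hatC(G)}=C(G)$. The dual $\odot$-Hopf *-algebra structure is well defined and is the usual structure of $C(G)$.
\end{tm}

\begin{proof}
The inclusion is the continuous map $i_{C(G)}^\star$. So $f\mapsto\max_Q|f|$ is a continuous \cst-seminorm on $\K(G)$ for every compact $Q\subset G$.

Conversely, let $p\in\PP(\K(G))$ be nonzero. The commutative unital \cst-algebra $\K(G)_p$ has compact spectrum. By Theorem \ref{spectrum}, restriction of characters to $\K(G)$ maps this spectrum continuously into $G$. The image $Q$ is compact, and $p(f)=\max_Q|f|$.

Thus $\K(G)^\Diamond$ is the completion of $\K(G)$ in the compact-open topology. By Lemma \ref{ideal}, $\K(G)$ is dense in $C(G)$, so this completion is $C(G)$.

The map $j=j_{\hatC(G)}:\K(G)\circledast\K(G)\to C(G\times G)$ has dense range by the Stone--Weierstrass theorem. We have $(jz)(s,t)=\langle z,\delta_s\otimes\delta_t\rangle$ for elementary tensors $z$, and so for all $z$ by (S3). The structural maps of $\K(G)$ are the transposes of those of $\hatC(G)$. Hence its unit is the constant $1$, and
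\begin{gather*}
(\m z)(t)=(jz)(t,t),\qquad(j\Delta f)(s,t)=f(st),\\
(Sf)(t)=f(t^{-1}),\qquad\e f=f(e).
\end{gather*}
These formulas say that the usual structural maps of $C(G)$ extend those of $\K(G)$.
\end{proof}

\begin{tm}\label{category}
The category $\mathfrak{Moore}$ of reflexive $\odot$-Hopf *-algebras contains $C(G)$ and $\hatC(G)$ for every Moore group $G$, and $A\mapsto\widehat A$ is a contravariant duality functor on it.
\end{tm}

\begin{proof}
By Theorems \ref{hopf} and \ref{main}, $C(G)$ is reflexive. Proposition \ref{functor} gives the rest.
\end{proof}

\begin{rem}
The result also holds for the continuous envelope used in \cite{akb-moore}. For an involutive stereotype algebra $B$, consider the morphisms $B\to B'$ of such algebras that have dense range and through which every morphism from $B$ to a \cst-algebra factors. The continuous envelope is the terminal one. For any such $B'$, the maps $B'\to B_p$ are compatible by density and define a morphism $B'\to B^\Diamond$. So the two envelopes agree whenever $B^\Diamond$ is stereotype. By Theorems \ref{product} and \ref{main}, this is the case for $M_c(G)$ and $\K(G)$.
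\end{rem}

\begin{thebibliography}{99}

\bibitem{akb} S.~S. Akbarov, \emph{Pontryagin duality in the theory of topological vector spaces and in topological algebra}, J. Math. Sci. \textbf{113} (2003), 179--349.

\bibitem{akb-stein} S.~S. Akbarov, \emph{Holomorphic functions of exponential type and duality for Stein groups with algebraic connected component of identity}, J. Math. Sci. \textbf{162} (2009), 459--586.

\bibitem{akb-env} S.~S. Akbarov, \emph{Continuous and smooth envelopes of topological algebras}, Parts 1 and 2, J. Math. Sci. \textbf{227} (2017); arXiv:1303.2424.

\bibitem{akb-ker} S.~S. Akbarov, \emph{Kernels and cokernels in the category of augmented involutive stereotype algebras}, arXiv:1803.02810.

\bibitem{akb-moore} S.~S. Akbarov, \emph{On continuous duality for Moore groups}, J. Operator Theory \textbf{88} (2022), 3--36; arXiv:1803.02812.

\bibitem{aristov} O.~Yu. Aristov, \emph{Characterization of strict \cst-algebras}, Studia Math. \textbf{112} (1994), 51--58.

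\bibitem{brown} N.~P. Brown, N. Ozawa, \emph{\cst-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{dixmier} J. Dixmier, \emph{\cst-algebras}, North-Holland, 1977.

\bibitem{enock} M. Enock, J.-M. Schwartz, \emph{Kac algebras and duality of locally compact groups}, Springer, 1992.

\bibitem{HR} E. Hewitt, K.~A. Ross, \emph{Abstract harmonic analysis}, Vol.~II, Springer, 1970.

\bibitem{kuz} Yu. Kuznetsova, \emph{A duality for Moore groups}, J. Operator Theory \textbf{69} (2013), 571--600; arXiv:0907.1409.

\bibitem{moore} C.~C. Moore, \emph{Groups with finite dimensional irreducible representations}, Trans. Amer. Math. Soc. \textbf{166} (1972), 401--410.

\bibitem{mosak} R.~D. Mosak, \emph{Central functions in group algebras}, Proc. Amer. Math. Soc. \textbf{29} (1971), 613--616.

\bibitem{palmer} T.~W. Palmer, \emph{Banach algebras and the general theory of *-algebras}, Vol.~II, Cambridge Univ. Press, 2001.

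\bibitem{seb} Z. Sebesty\'en, \emph{Every \cst-seminorm is automatically submultiplicative}, Period. Math. Hungar. \textbf{10} (1979), 1--8.

\bibitem{tatsuuma} N. Tatsuuma, \emph{A duality theorem for locally compact groups}, J. Math. Kyoto Univ. \textbf{6} (1967), 187--293.

\end{thebibliography}
\end{document}
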